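\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bk}{\mathbf k}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Subconvexity in the conductor-dropping range]{Hybrid subconvexity for Maass form $L$-functions in the conductor-dropping range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a Hecke--Maass cusp form of fixed level with spectral parameter $t_u$. At the special point $1/2+it_u$ the analytic conductor of $L(s,u)$ drops from $t_u^2$ to $t_u$, and the known Weyl-type bounds are weaker than convexity. We prove that $L(1/2+it_u,u)\ll t_u^{15/64+\eps}$, and that $L(1/2+it_u,f\times u)\ll t_u^{15/32+\eps}$ for every fixed cuspidal newform $f$. For level one we deduce a bound with exponent $16/67$ in the analytic conductor, valid on the whole critical line.
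\end{abstract}
\maketitle

\section{Introduction}
\subsection{Special points}
Let $u$ be a Hecke--Maass cuspidal newform of fixed level, with Laplace eigenvalue $1/4+t_u^2$, $t_u\ge1$, and Hecke eigenvalues $\lambda(n)$. All forms in this paper have trivial nebentypus. The analytic conductor of $L(1/2+it,u)$ is of size
\[
\cC=(1+|t-t_u|)(1+|t+t_u|),
\]
so the convexity bound is $\cC^{1/4+\eps}$.

Building on work of Good \cite{G} and Meurman \cite{Me} in the $t$-aspect, and of Iwaniec \cite{Iw2} and Ivi\'c \cite{Iv} in the spectral aspect, Jutila and Motohashi \cite{JM} proved for level one that
\begin{equation}\label{eq:JM}
L(1/2+it,u)\ll(|t|+t_u)^{1/3+\eps}.
\end{equation}
This has Weyl strength for most pairs $(t,t_u)$. At $t=t_u$, however, we have $\cC\asymp t_u$, and \eqref{eq:JM} does not even recover convexity. The point $1/2+it_u$ is of independent interest. Phillips and Sarnak \cite{PS} showed that the Rankin--Selberg values $L(1/2+it_u,f\times u)$, with $f$ holomorphic of weight $4$, control the dissolution of $u$ when the surface is deformed. Averages of these values were studied by Deshouillers and Iwaniec \cite{DI} and by Luo \cite{L}.

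The analogous situation at the finite places is that of a form with primitive nebentypus. It was first treated by Duke, Friedlander and Iwaniec \cite{DFI}; see also \cite{Mi,HM}, and Blomer and Khan \cite{BK}, who obtained the exponent $1/4-1/128$. Subconvexity at the special points follows from the general theorem of Michel and Venkatesh \cite{MV}. The best explicit result that we know to cover them is the recent bound of Yang \cite{Y}, which holds in all aspects over any number field and gives
\begin{equation}\label{eq:Yang}
L(1/2+it,u)\ll\cC^{1/4-1/120+\eps}.
\end{equation}
Humphries and Yang \cite{HY} have made the Rankin--Selberg case explicit.

We prove the following.
\begin{theorem}\label{thm:main}
Let $f$ be a fixed cuspidal newform, holomorphic or Maass. For all real $t$,
\begin{align}
L(1/2+it,u)&\ll \cC^{1/4+\eps}(1+|t|)^{-1/64},\label{eq:std}\\
L(1/2+it,f\times u)&\ll \cC^{1/2+\eps}(1+|t|)^{-1/32}.\label{eq:RS}
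\end{align}
In particular,
\[
L(1/2+it_u,u)\ll t_u^{15/64+\eps},\qquad L(1/2+it_u,f\times u)\ll t_u^{15/32+\eps}.
\]
The implied constants depend only on $\eps$, on $f$, and on the level of $u$.
\end{theorem}

At the special point this nearly doubles the saving in \eqref{eq:Yang}. Together with \eqref{eq:JM} it also improves \eqref{eq:Yang} for every $t$.
\begin{corollary}\label{cor:uniform}
If $u$ has level one, then $L(1/2+it,u)\ll\cC^{16/67+\eps}$ uniformly in $t$ and $t_u$.
\end{corollary}
We do not reach the Weyl exponent $1/6$, or the Burgess exponent $3/16$, in the conductor-dropping range.

\subsection{Correlations with automorphic functions}
Both parts of Theorem \ref{thm:main} come from one estimate, in which the second factor need not be an eigenfunction. Let $G=PSL_2(\R)=GL_2^+(\R)/\R^\times$, and put
\[
\bn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\ba(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad
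\bk(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix}.
\]
Fix a multiple $q$ of the level of $u$, and let $\Gamma=\Gamma_0(q)$. For a function $\phi$ on $\Gamma\backslash G$, write
\[
\phi_n(g)=\int_0^1\phi(\bn(x)g)e(-nx)\,dx .
\]
Call a smooth $\phi$ \emph{admissible} if $D\phi\ll_D1$ for every left-invariant differential operator $D$ (including $D=1$), and if $\phi_0(\ba(y)\bk(\theta))\ll y^{1/2}$. Estimates for admissible functions may depend on the constants in these bounds. Finally, fix a real $W\in C_c^\infty(1/4,4)$ equal to $1$ on $[1/2,2]$.

\begin{theorem}\label{thm:sum}
Let $\phi$ be admissible. For $Y\ge\cC^{-1-\eps}$ we have
\[
S(Y):=\sum_{n\ge1}\lambda(n)n^{-it}\phi_n(\ba(Y))W(nY)\ll\cC^{1/2+O(\eps)}(1+|t|)^{-1/32}.
\]
\end{theorem}

The proof uses amplified periods, as developed by Venkatesh \cite{V} and Michel and Venkatesh \cite{MV}. As in \cite{Mi,HM,MV}, the off-diagonal terms lead to a second subconvexity problem, for twists of forms whose level is set by the amplifier. Here the twist is archimedean, and we solve this second problem with Weyl strength in both the twist and the level (Proposition \ref{prop:ray}). That proposition is a geometric counterpart, uniform in the level, of Jutila's spectral mean square estimate \cite{J}. Localized test functions were used to obtain Weyl-type bounds for periods by Reznikov \cite{R} and by Blomer, Jana and Nelson \cite{BJN}.

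\section{Applications to $L$-functions}
Here we deduce Theorem \ref{thm:main} and Corollary \ref{cor:uniform} from Theorem \ref{thm:sum}.

We first recall some standard facts. The Hecke operators of level $N$ act on functions on $\Gamma_0(N)\backslash G$ by
\begin{equation}\label{eq:Hecke}
T_n\Phi(g)=n^{-1/2}\sum_{\substack{ad=n\\(a,N)=1}}\ \sum_{b\bmod d}\Phi\big(\bn(b/d)\ba(a/d)g\big).
\end{equation}
Let $f$ be any cuspidal newform, of level $N$ and Casimir eigenvalue $\mu_f$, so that $\mu_u=1/4+t_u^2$. Then Iwaniec's bounds (\cite{Iw1,Iw2}, \cite[Section 19]{DFI}) state that
\begin{equation}\label{eq:Iw}
L(1,\operatorname{Ad}f)\ll\big(N(1+|\mu_f|)\big)^\eps,\qquad
\sum_{n\le x}|\lambda_f(n)|^2\ll x\big(xN(1+|\mu_f|)\big)^\eps .
\end{equation}
The following is the theory of the Kirillov model; see \cite[Section 2]{BH}.

\begin{lemma}\label{lem:Kir}
Suppose that the level of $f$ divides $q$. For $V\in C_c^\infty(0,\infty)$ there is a smooth cusp form $f_V$ on $\Gamma\backslash G$ with $T_\ell f_V=\lambda_f(\ell)f_V$ for $(\ell,q)=1$, and
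\[
f_V(\bn(x)\ba(y))=\sum_{n\ge1}\frac{\lambda_f(n)}{\sqrt n}V(ny)e(nx),\qquad
\|f_V\|_2^2\ll_q L(1,\operatorname{Ad}f)\int_0^\infty|V(y)|^2\frac{dy}y .
\]
Up to constant factors, a basis of the Lie algebra acts on $f_V$ by replacing $V$ with
\[
yV,\qquad yV',\qquad y^{-1}(y^2V''+\mu_fV).
\]
\end{lemma}

We also use that the sup norm of a smooth cuspidal function on $\Gamma\backslash G$ is bounded by an $L^2$-Sobolev norm of fixed order \cite[Section 2]{MV}. Hence, for fixed $f$, the function $f_V$ is admissible, uniformly for $V$ in a bounded subset of $C_c^\infty(0,\infty)$.

Parseval's identity, applied to the $x$-derivatives of an admissible $\phi$, gives
\begin{equation}\label{eq:Pars}
\sum_{n\in\Z}|\phi_n(\ba(y)\bk(\theta))|^2(1+|n|y)^A\ll_A1 .
\end{equation}
With \eqref{eq:Iw} this gives the trivial bound
\begin{equation}\label{eq:triv}
S(Y)\ll\cC^\eps Y^{-1/2-\eps}.
\end{equation}

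\begin{proof}[Proof of \eqref{eq:RS}]
Let $q$ be the least common multiple of the two levels. Write
\[
L(s,f\times u)=\sum_m b_mm^{-s}\sum_n\lambda_f(n)\lambda(n)n^{-s}.
\]
The first series is $\zeta(2s)$ times finitely many Euler factors, which converge absolutely and uniformly for $\operatorname{Re}s\ge1/2$. Hence $\sum_{m\le M}|b_m|m^{-1/2}\ll\log 2M$.

The analytic conductor at $1/2+it$ is $\asymp\cC^2$. The approximate functional equation \cite[Theorem 5.3, Proposition 5.4]{IK} and a dyadic partition of unity therefore reduce \eqref{eq:RS} to the same bound for the sums
\[
\sum_n\lambda_f(n)\lambda(n)n^{-1/2-it}V(nY),\qquad Y\ge\cC^{-1-\eps},
\]
where $V$ is supported in $[1/2,2]$ and has bounded derivatives. This is Theorem \ref{thm:sum} with $\phi=f_V$.
\end{proof}

For \eqref{eq:std} one would like to take $f$ to be an Eisenstein series, but this is unbounded. We remove its growth in the cusp by taking a difference of two products.

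\begin{lemma}\label{lem:Eis}
Let $\Omega$ be a Schwartz function on $\R^2$ which vanishes unless both variables are positive, and suppose that $\int_0^\infty\Omega(\alpha,\kappa/\alpha)\,d\alpha/\alpha=0$ for all $\kappa>0$. Then there is an admissible $\phi$ of level one with
\[
\phi(\bn(x)\ba(y))=\sqrt y\sum_{m,n\ge1}\Omega(m\sqrt y,n\sqrt y)e(mnx).
\]
The constants are uniform for $\Omega$ in a bounded subset of the Schwartz space.
\end{lemma}
\begin{proof}
Put $\varphi(\alpha,v)=\int\Omega(\alpha,\beta)e(\beta v)\,d\beta$, and $\phi(g)=\sum_{\mathbf v\in\Z^2}\varphi(\mathbf vg)$ for $g\in SL_2(\R)$. The stated expansion is Poisson summation in the second coordinate of $\mathbf v$.

We have $\varphi(0,v)=0$, $\iint\varphi=\int\Omega(\alpha,0)\,d\alpha=0$, and
\[
\int\varphi(\alpha,s\alpha)\,d\alpha=\iint\Omega(\alpha,\beta)e(s\alpha\beta)\,d\alpha\,d\beta=0\qquad(s\in\R).
\]
Thus $\varphi$ vanishes at the origin, has integral zero, and has integral zero over every line through the origin. These properties pass to $\varphi_\theta=\varphi(\,\cdot\,\bk(\theta))$ and to the Lie derivatives of $\varphi$. Now
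\[
\phi(\bn(x)\ba(y)\bk(\theta))=\sum_{m,d\in\Z}\varphi_\theta\Big(m\sqrt y,\frac{mx+d}{\sqrt y}\Big).
\]
For $y\ge1/2$ the terms with $m\ne0$ contribute $O(1)$, and those with $m=0$ contribute $\sqrt y\int\varphi_\theta(0,v)\,dv+O(1)=O(1)$. So $\phi$ is bounded, and likewise its derivatives. For $y\le1$, comparison of a sum with an integral gives
\[
\phi_0(\ba(y)\bk(\theta))=\sum_d\varphi_\theta(0,d/\sqrt y)+\sqrt y\sum_{m\neq0}\int\varphi_\theta(m\sqrt y,v)\,dv\ll\sqrt y .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:std}]
We may assume that $\cC$ is large. Let $q$ be the level of $u$, let $\Lambda(s)=q^{s/2}\gamma(s)L(s,u)=\pm\Lambda(1-s)$ be the completed $L$-function, and put $s_0=1/2+it$. The function
\[
Q(z)=q^{z/2}e^{z^2}\frac{\gamma(1-s_0)}{\gamma(1-s_0-z)}
\]
is entire. By Stirling's formula it is $O(\cC^{\operatorname{Re}z/2}e^{-|\operatorname{Im}z|})$ in any fixed vertical strip. For real $\xi$ define
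\[
R(\xi)=\frac1{2\pi i}\int_{(0)}L(s_0+z,u)Q(z)e^{\xi z}\,dz .
\]
Fourier inversion gives $\int R(\xi)\,d\xi=L(s_0,u)$. For $z=iv$ and $s=s_0+iv$, the product $L(s,u)Q(z)$ is a constant multiple of $e^{-v^2}\Lambda(s)/|\gamma(s)|^2$, hence of a real function of $v$. Therefore $|R(-\xi)|=|R(\xi)|$. Moving the contour to the right, we obtain
\begin{equation}\label{eq:R}
R(\xi)=M^{-1/2}\sum_n\lambda(n)n^{-it}V(n/M),\qquad M=e^\xi\cC^{1/2},
\end{equation}
where $V$ is independent of $\xi$ and $V^{(j)}(x)\ll_{j,A}\min(x,1/x)^A$. In particular $R(\xi)\ll e^{-|\xi|}$ for $|\xi|\ge\mathcal L:=\log\cC$.

Choose $\xi_0\le0$ maximizing $|R(\xi)|\exp(\xi^2/\mathcal L^2)$ on $[-2\mathcal L,2\mathcal L]$. Then $L(s_0,u)\ll1+\mathcal L|R(\xi_0)|$, and we may assume that $|\xi_0|\le\mathcal L$. With $\nu=\log2$, maximality gives
\[
|R(\xi_0+\nu)R(\xi_0-\nu)|\le|R(\xi_0)|^2\exp(-2\nu^2/\mathcal L^2).
\]
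Hence $|R(\xi_0)|^2\ll\mathcal L^2|E|$, where $E=R(\xi_0)^2-R(\xi_0+\nu)R(\xi_0-\nu)$.

Put $M=e^{\xi_0}\cC^{1/2}$ and $\Omega(\alpha,\beta)=V(\alpha)V(\beta)-V(\alpha/2)V(2\beta)$. By \eqref{eq:R} and the Hecke relations,
\[
E=\sum_{k\ge1}k^{-1-2it}\,\frac kM\sum_{m,n\ge1}\lambda(mn)(mn)^{-it}\,\Omega\Big(\frac{km}M,\frac{kn}M\Big).
\]
Take a smooth $w$ supported in $[1/2,2]$ with $\sum_{j\in\Z}w(x/2^j)=1$ for $x>0$, and set
\[
\Omega_j(\alpha,\beta)=2^{j/2}\Omega(2^{j/2}\alpha,2^{j/2}\beta)w(\alpha\beta).
\]
The function $\Omega$ has integral zero over each hyperbola $\alpha\beta=\kappa$, so each $\Omega_j$ satisfies the hypothesis of Lemma \ref{lem:Eis}. For every $A$, the functions $2^{A|j|}\Omega_j$ form a bounded subset of the Schwartz space. If $S_j$ denotes the sum in Theorem \ref{thm:sum} attached to $\Omega_j$, then
\[
E=\sum_{j\in\Z}\sum_{k\ge1}k^{-1-2it}S_j(2^{-j}k^2/M^2).
\]
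Recall that $M^2\le\cC$ and that $S_j(Y)=0$ for $Y\ge4$. We apply Theorem \ref{thm:sum} when $2^j\le\cC^\eps$, and \eqref{eq:triv} with $A$ large otherwise. This gives $E\ll\cC^{1/2+O(\eps)}(1+|t|)^{-1/32}$, and \eqref{eq:std} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
If $|t|\le t_u/2$, then \eqref{eq:JM} gives $\cC^{1/6+\eps}$. Otherwise it gives $|t|^{1/3+\eps}$, and we multiply the $3/67$-th power of this bound by the $64/67$-th power of \eqref{eq:std}.
\end{proof}

\section{Sketch of the argument}
We ignore powers of $\cC^\eps$ in this outline. The sum $S(Y)$ is an inner product $\langle\phi\Theta,U\rangle$. Here $U$ is a vector of norm about one in the representation generated by $u$, and $\Theta$ is an incomplete Eisenstein series which oscillates like $y^{it}$. One has $\|\phi\Theta\|_2^2\approx\cC$, which gives the convexity bound. To amplify, we need to bound $\cC^{-1}\langle T_\ell(\phi\Theta),\phi\Theta\rangle$.

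After unfolding, the most important off-diagonal terms are
\[
\sum_{c\ll\sqrt\ell}c^{-1-2it}\sum_{\substack{j\bmod c\\(j,c)=1}}\ \iint\Phi\big(\bn(x+j/c)\ba(y)\big)|x|^{-2it}\frac{dx\,dy}{|x|y},
\qquad\Phi(g)=\overline{\phi(\ba(\ell)g)}\phi(g),
\]
with $x$ and $y$ in dyadic ranges. The function $\Phi$ has level about $\ell$, and its derivatives are bounded. The sum over $j$ is essentially a Hecke operator, so it exhibits square-root cancellation in $L^2$, on average over $c$.

For the remaining integral we use Cauchy's inequality on $\Gamma_0(q\ell)\backslash G$, after spreading the domain of integration over a very short interval of angles. The matrices that produce overlaps can be counted with the divisor bound, and each overlap is an oscillatory integral. The best length for the interval gives a saving of $(\ell/|t|)^{1/6}$.

The off-diagonal terms are thus $O(\ell^{5/12}|t|^{-1/6})$. An amplifier built from the primes $p\asymp P$ and their squares has $\ell\ll P^4$, and so
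\[
|S(Y)|^2\ll\cC\big(P^{-1}+P^{5/3}|t|^{-1/6}\big).
\]
We take $P=|t|^{1/16}$.

\section{The sum as an inner product}\label{sec:setup}
We write $g=\bn(x)\ba(y)\bk(\theta)$, with $z=x+iy$ and $\theta\in\R/\pi\Z$, and use the Haar measure $dg=y^{-2}dx\,dy\,d\theta$. A matrix $\gamma$ with bottom row $(c,d)$ sends $(z,\theta)$ to $(\gamma z,\theta-\arg(cz+d))$. Angles are represented in $(-\pi/2,\pi/2]$. Inner products on $\Gamma\backslash G$ are taken with respect to $dg$, while $\|\cdot\|_2$ always refers to the invariant \emph{probability} measure on the quotient in question.

Put
\[
Z=\cC^\eps,\qquad\delta=(\cC Z)^{-1},\qquad P=|t|^{1/16},
\]
and note that $\cC\ge|t|$. By \eqref{eq:triv}, in proving Theorem \ref{thm:sum} we may assume that $|t|$ is large and that
\begin{equation}\label{eq:Y}
\delta\le Y\le P/\cC .
\end{equation}

Let $J$ be large in terms of $\eps$. Fix a real even $\eta\in C_c^\infty(-1,1)$ with $\int\eta=1$ and $\int x^j\eta(x)\,dx=0$ for $1\le j<J$. Define
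\[
h(g)=y^{1/2+it}\,Z\eta\big(Z\log(y/Y)\big)\,\delta^{-1}\eta(\theta/\delta),\qquad
\Theta(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}h(\gamma g),\qquad F=\phi\,\Theta .
\]
Then $F$ is smooth and compactly supported on $\Gamma\backslash G$. Let $U=u_V$ be the vector of Lemma \ref{lem:Kir} with $V(y)=y^{1/2+it}W(y)$. By \eqref{eq:Iw}, $\|U\|_2\ll Z$.

\begin{lemma}\label{lem:inner}
We have $\langle F,U\rangle=S(Y)+O(1)$.
\end{lemma}
\begin{proof}
Unfolding gives
\[
\langle F,U\rangle=\iint S(y,\theta)\,Z\eta\big(Z\log(y/Y)\big)\,\delta^{-1}\eta(\theta/\delta)\,\frac{dy}y\,d\theta,
\]
where
\[
S(y,\theta)=y^{-1/2+it}\int_0^1(\phi\overline U)(\bn(x)\ba(y)\bk(\theta))\,dx .
\]
Observe that $S(y,0)=S(y)$. For $s=1/2+it$ and any smooth $w$ we have
\[
(y^2\partial_y^2+\mu_u)(y^sw)=y^s\big((t_u^2-t^2)w+2syw'+y^2w''\big),
\]
and $|t_u^2-t^2|+|s|\ll\cC$. By Lemma \ref{lem:Kir}, the derivatives of $U$ of order $j$ therefore have $L^2$ norm $O_j(\cC^jZ)$, and sup norm $O_j(\cC^{j+A})$ with $A$ absolute.

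Increasing $A$, we get $\partial_\theta^JS(y,\theta)\ll_J\cC^{J+A}$ for $y\asymp Y$. Directly from the definition of $S(y)$ we also have $(y\partial_y)^JS(y)\ll_J\cC^A$. Taylor's formula, first in $\theta$ and then in $\log y$, now shows that $\langle F,U\rangle=S(Y)+O(Z^{-J}\cC^A)$.
\end{proof}

\section{A twisted period of large level}
This section is independent of the preceding ones. Let $\omega(\alpha,\beta)$ be a smooth function supported where $1/4\le|\alpha|\le4$ and $1/4\le\beta\le4$, with $C^1$ norm at most $1$. For $X,H>0$ and real $\tau$, put
\[
\cP(\Phi)=\iint\Phi(\bn(x)\ba(y))\,\omega\Big(\frac xX,\frac yH\Big)|x|^{i\tau}\frac{dx\,dy}{|x|y}.
\]

\begin{proposition}\label{prop:ray}
Suppose that $|\tau|$ is sufficiently large and that
\[
1\le N\le|\tau|^{1/2},\qquad N^{-1}\ll X\ll1,\qquad H\ll X/|\tau| .
\]
Then every smooth $\Phi\in L^2(\Gamma_0(N)\backslash G)$ satisfies
\[
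\cP(\Phi)\ll|\tau|^\eps\Big(\frac N{|\tau|}\Big)^{1/6}\|\Phi\|_2+\Big(\frac N{|\tau|}\Big)^{2/3}\|\partial_\theta\Phi\|_\infty .
\]
\end{proposition}
\begin{proof}
Let $B=|\tau|^{1/3}N^{2/3}$ and $\rho=BH/X$. Then $\rho\ll(N/|\tau|)^{2/3}$ is small. Define
\[
p(z)=\frac y{|x|}\,\omega\Big(\frac xX,\frac yH\Big)|x|^{i\tau},\qquad\widetilde p(g)=p(z)\rho^{-1}\eta(\theta/\rho).
\]
Then $\cP(\Phi)=\int_G\Phi\widetilde p\,dg+O(\rho\|\partial_\theta\Phi\|_\infty)$. We periodize $\widetilde p$ and apply Cauchy's inequality on $\Gamma_0(N)\backslash G$, whose volume is $O(N^{1+\eps})$. This gives
\begin{equation}\label{eq:CS}
\Big|\int_G\Phi\widetilde p\,dg\Big|^2\ll N^{1+\eps}\|\Phi\|_2^2\sum_{\gamma\in\Gamma_0(N)}|I_\gamma|,
\end{equation}
where, for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$,
\[
I_\gamma=\int_G\widetilde p(g)\overline{\widetilde p(\gamma g)}\,dg
=\frac1\rho\iint(\eta*\eta)\Big(\frac{\arg(cz+d)}\rho\Big)p(z)\overline{p(\gamma z)}\,\frac{dx\,dy}{y^2}.
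\]
Trivially $I_\gamma\ll H/(\rho X)=1/B$.

Suppose that the integrand is nonzero at $z$. Write $\gamma z=x'+iy'$ and $K=|c|X$. Since $y\asymp y'\asymp H$, we have $|cz+d|\asymp1$. The condition on the argument then gives $|c|y\ll\rho$ and $|cx+d|\asymp1$. Moreover, $a-c\gamma z=(cz+d)^{-1}$ is bounded, and $|x|\asymp|x'|\asymp X$. Consequently
\begin{equation}\label{eq:sizes}
K\ll B,\qquad |a|+|d|\ll1+K .
\end{equation}

\emph{Matrices with $bc=0$.} We may take $a=d=1$. If $c=0$, then $b\ll X\ll1$. If $b=0$, then $cx+1\ll1$, so $c\ll1/X\ll N$, while $N\mid c$. There are $O(1)$ such matrices.

\emph{Counting the other matrices.} Let $1\le K_0\ll B$. If $bc\ne0$ and $K\le K_0$, then by \eqref{eq:sizes} the integer $bc=ad-1$ is a nonzero multiple of $N$ of size $O(K_0^2)$. By the divisor bound, the number of such $\gamma$ is
\begin{equation}\label{eq:count}
\ll K_0^{2+\eps}/N .
\end{equation}
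(The case $ad=0$ occurs only for $N=1$, and accounts for $O(K_0)$ matrices.) Thus the matrices with $bc=0$ or with $K$ bounded contribute $O(1/B)$ in all.

\emph{Oscillation.} Let $K$ be sufficiently large. Fix $y$, put $s=cy\ll\rho$, and use $\xi=cx+d$ as the variable of integration. Then $|\xi|\asymp1$, $dx/X=|d\xi|/K$, and
\[
cx=\xi-d,\qquad cx'=a-v(\xi),\qquad y'=\frac y{\xi^2+s^2},\qquad\text{where }v(\xi)=\frac\xi{\xi^2+s^2}.
\]
The phase is $\tau\psi(\xi)$, with $\psi(\xi)=\log|\xi-d|-\log|a-v(\xi)|$. We have $|\xi-d|\asymp|a-v(\xi)|\asymp K$ at any point of the support. Since $K$ is large, the same holds throughout the two intervals $|\xi|\asymp1$. There $v''(\xi)=2\xi^{-3}+O(\rho^2)$, so
\[
|\psi''(\xi)|=\Big|\frac{v''(\xi)}{a-v(\xi)}\Big|+O(K^{-2})\asymp K^{-1}.
\]
The rest of the integrand is $(\rho X^2)^{-1}$ times a function which is bounded together with its $\xi$-derivative. For the factor $(\eta*\eta)(\rho^{-1}\arctan(s/\xi))$ this uses $s\ll\rho$. The second derivative test gives
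\[
I_\gamma\ll\frac1{BK}\Big(\frac K{|\tau|}\Big)^{1/2}.
\]

Summing over dyadic ranges of $K\ll B$ by means of \eqref{eq:count}, we obtain
\[
N\sum_\gamma|I_\gamma|\ll|\tau|^\eps\Big(\frac NB+\Big(\frac B{|\tau|}\Big)^{1/2}\Big)\ll|\tau|^\eps\Big(\frac N{|\tau|}\Big)^{1/3}.
\]
The proposition follows from \eqref{eq:CS}.
\end{proof}

\section{Sums over rational translates}
In this section $T_n$ denotes the Hecke operator \eqref{eq:Hecke} of level $N$, and $\Phi$ is a function on $\Gamma_0(N)\backslash G$. Put
\[
A_c\Phi(g)=\sum_{j\bmod c}\Phi(\bn(j/c)g),\qquad
A_c^*\Phi(g)=\sum_{\substack{j\bmod c\\(j,c)=1}}\Phi(\bn(j/c)g).
\]

\begin{lemma}\label{lem:Mob}
We have
\[
A_c^*\Phi(g)=\sum_{\substack{kmn=c\\(m,N)=1}}\mu(k)\mu(m)n^{1/2}\,(T_n\Phi)(\ba(m^2n)g).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Hecke},
\[
n^{1/2}(T_n\Phi)(\ba(n)g)=\sum_{\substack{md=n\\(m,N)=1}}(A_d\Phi)(\ba(m^2)g).
\]
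M\"obius inversion expresses $A_d\Phi$ in terms of the $T_n\Phi$. It remains to use $A_c^*=\sum_{kd=c}\mu(k)A_d$.
\end{proof}

\begin{lemma}\label{lem:avg}
Suppose that $\Phi$ is smooth, has mean zero, and is $O(1)$ together with its derivatives of order at most two. Then for $C\ge1$,
\[
\sum_{n\le C}n^{-1/2}\|T_n\Phi\|_2\ll(CN)^\eps C^{1/2}.
\]
\end{lemma}
\begin{proof}
The orthogonal complement of the constants in $L^2(\Gamma_0(N)\backslash G)$ is the sum of the cuspidal and the continuous spectrum. For $(n,N)=1$, the operator $T_n$ has norm at most $d(n)$ on the continuous spectrum. On the cuspidal spectrum it acts by the eigenvalues of newforms of level dividing $N$. So \eqref{eq:Iw} gives
\[
\sum_{\substack{n\le x\\(n,N)=1}}\|T_n\Phi\|_2^2\ll x(xN)^\eps\big(\|\Phi\|_2^2+\|\Delta\Phi\|_2^2\big)\ll x(xN)^\eps,
\]
where $\Delta$ is the Casimir operator.

In general, write $n=n_0n_1$ with $n_0\mid N^\infty$ and $(n_1,N)=1$. Then $T_n=T_{n_0}T_{n_1}$. The operator $n_0^{-1/2}T_{n_0}$ is an average of translates, so its norm is at most one. There are $O((CN)^\eps)$ values of $n_0\le C$, and for each of them we apply Cauchy's inequality in $n_1$.
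\end{proof}

\section{Unfolding the Hecke correlations}
We return to the notation of Section \ref{sec:setup}. For $m\ge1$ define
\[
\sigma(m)=\frac1\delta\int_{-\delta}^\delta\int_{Y/3}^{3Y}\sum_{n\in\Z}|\phi_{mn}(\ba(y)\bk(\theta))|^2\,\frac{dy}y\,d\theta .
\]
By \eqref{eq:Pars} we have $\sigma(m)\ll1$.

\begin{proposition}\label{prop:corr}
For $\ell\le16P^4$ with $(\ell,q)=1$, we have
\[
\langle T_\ell F,F\rangle\ll\cC Z^{O(1)}\bigg(\sum_{\substack{ad=\ell\\1/9\le d/a\le9}}\big(\sigma(a)+\sigma(d)\big)+\ell^{5/12}|t|^{-1/6}\bigg).
\]
\end{proposition}
\begin{proof}
For a factorization $ad=\ell$, put $r=d/a$ and
\[
\phi^{a,d}(g)=\frac1a\sum_{b\bmod a}\phi\big(\bn(b/a)\ba(r)g\big),\qquad\Phi=\overline{\phi^{a,d}}\,\phi .
\]
The function $\phi^{a,d}$ is obtained by applying the operator $a^{-1/2}T_a$ of level $qa$ to $\phi$, and then translating by $\ba(d)$. Hence $\Phi$ is invariant under $\Gamma_0(N)$, where $N=q\ell$. Since $\phi^{a,d}$ is an average of left translates of $\phi$, the function $\Phi$ and its derivatives are bounded uniformly in $a$ and $d$.

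We have the Fourier expansions
\begin{align}
\phi^{a,d}(g)&=\sum_n\phi_{an}(\ba(ry)\bk(\theta))e(dnx),\label{eq:F1}\\
\sum_{b\bmod d}F\big(\bn(b/d)\ba(1/r)g\big)&=d\sum_nF_{dn}(\ba(y/r)\bk(\theta))e(anx).\notag
\end{align}
Unfold the second copy of $F$ in $\langle T_\ell F,F\rangle$, integrate over $x$, and replace $y$ by $ry$. The two expansions then give
\begin{equation}\label{eq:unfold}
\langle T_\ell F,F\rangle=\sum_{ad=\ell}r^{-1/2}\int_{\Gamma_\infty\backslash G}\overline{h(\ba(r)g)}\,\Phi(g)\Theta(g)\,dg .
\end{equation}
We fix $a,d$ and insert the definition of $\Theta$.

\emph{The identity coset.} The product $\overline{h(\ba(r)g)}h(g)$ vanishes unless $|\theta|\le\delta$ and both $y$ and $ry$ lie in $[Y/3,3Y]$. This forces $1/9\le r\le9$. By \eqref{eq:F1},
\[
\int_0^1\Phi(g)\,dx=\sum_n\overline{\phi_{an}(\ba(ry)\bk(\theta))}\,\phi_{dn}(\ba(y)\bk(\theta)).
\]
So this coset contributes $O\big(Z^2\delta^{-1}(\sigma(a)+\sigma(d))\big)$.

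\emph{The other cosets.} These correspond to the coprime bottom rows $(c,j)$ with $c>0$ and $q\mid c$. Summing over $j$ in a residue class modulo $c$ extends the $x$-integral to $\R$, and we then translate $x$ by $-j/c$. After this translation, the coset sends $(y,\theta)$ to $(y/|cz|^2,\theta-\arg z)$. The terms with a given $c$ therefore contribute
\begin{equation}\label{eq:cterm}
\frac{r^{-it}}{c^{1+2it}}\int\frac{\eta(\theta/\delta)}{\delta^2}\iint(A_c^*\Phi)(\bn(x)\ba(y)\bk(\theta))\,w_\theta(x,y)\,|x|^{-2it}\frac{dx\,dy}{|x|y}\,d\theta,
\end{equation}
where
\[
w_\theta(x,y)=Z^2\,\eta\Big(Z\log\frac{ry}Y\Big)\eta\Big(Z\log\frac y{|cz|^2Y}\Big)\eta\Big(\frac{\theta-\arg z}\delta\Big)\Big(1+\frac{y^2}{x^2}\Big)^{-1/2-it}.
\]

Put $X=1/(c\sqrt r)$ and $H=Y/r$. On the support of the integrand, $y/H$ and $|z|/X$ lie in $[1/3,3]$, and $y/|x|\ll\delta$. Thus \eqref{eq:cterm} vanishes unless $H/X\ll\delta$. By \eqref{eq:Y}, this implies
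\begin{equation}\label{eq:crange}
c\ll\sqrt r\,\delta/Y\le\sqrt r\le\sqrt\ell .
\end{equation}
Since $y/|x|\ll\delta\le1/|t|$, we can write $w_\theta(x,y)=O(Z^3)\,\omega(x/X,y/H)$, with a scalar factor $O(Z^3)$ and a function $\omega$ as in Proposition \ref{prop:ray}.

Write $\Phi=\Phi^\circ+\kappa$, where $\kappa\ll1$ is the mean of $\Phi$. One integration by parts in $x$ shows that $\kappa$ contributes $O(Z^3\delta^{-1}|t|^{-1})$ to \eqref{eq:cterm}.

To $\Phi^\circ$ we apply Lemma \ref{lem:Mob}. In the term $kmn=c$, translation by $\ba(m^2n)$ multiplies both $X$ and $H$ by $m^2n\in[1,c^2]$. By \eqref{eq:crange},
\[
\frac1N\ll\frac1{c\sqrt r}\le m^2nX\le\frac c{\sqrt r}\ll1 .
\]
Also $H/X\ll1/|t|$ and $N\ll|t|^{1/4}$. For each $\theta$, Proposition \ref{prop:ray} thus applies with $\tau=-2t$ to the function $g\mapsto(T_n\Phi^\circ)(g\bk(\theta))$. This function has $L^2$ norm $\|T_n\Phi^\circ\|_2$, and its angular derivative is $O(n^{1/2+\eps})$.

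Summing over $c\le C$, where $C\asymp\sqrt\ell$, we find that the other cosets contribute
\[
\ll\cC Z^{O(1)}\bigg(\Big(\frac\ell{|t|}\Big)^{1/6}\sum_{n\le C}\frac{\|T_n\Phi^\circ\|_2}{\sqrt n}+C\Big(\frac\ell{|t|}\Big)^{2/3}+\frac C{|t|}\bigg).
\]
By Lemma \ref{lem:avg}, the first term in parentheses is $O(\ell^{5/12+\eps}|t|^{-1/6})$. The other two are smaller, because $\ell\ll|t|^{1/4}$. The proposition follows on summing over $ad=\ell$ in \eqref{eq:unfold}.
\end{proof}

\section{Amplification and the end of the proof}
\begin{proof}[Proof of Theorem \ref{thm:sum}]
We use the familiar amplifier supported on primes and their squares, as in \cite{DFI}. Let $p$ and $p'$ run over the primes in $[P,2P]$, which do not divide $q$ since $|t|$ is large. Put $\ell_p=p$ if $|\lambda(p)|\ge1/2$, and $\ell_p=p^2$ otherwise. The relation $\lambda(p^2)=\lambda(p)^2-1$ shows that $|\lambda(\ell_p)|\ge1/2$ in both cases. Let $x_p$ be the sign of $\lambda(\ell_p)$.

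The operators $T_{\ell_p}$ are self-adjoint, and $T_{\ell_p}U=\lambda(\ell_p)U$. By Cauchy's inequality,
\begin{equation}\label{eq:amp}
\Big(\frac P{\log P}\Big)^2|\langle F,U\rangle|^2
\ll\Big|\Big\langle\sum_px_pT_{\ell_p}F,U\Big\rangle\Big|^2
\ll Z^2\sum_{p,p'}|\langle T_{\ell_p}T_{\ell_{p'}}F,F\rangle| .
\end{equation}
We apply Proposition \ref{prop:corr} to each term on the right.

If $p=p'$, then $T_{\ell_p}^2=\sum_{m\mid\ell_p}T_{m^2}$, and we use $\sigma\ll1$. If $p\ne p'$, then the operator is $T_\ell$ with $\ell=\ell_p\ell_{p'}$. A factorization $ad=\ell$ with $1/9\le d/a\le9$ has $a,d>1$, so each of $a$ and $d$ is divisible by $p$ or by $p'$. Hence $\sigma(a)+\sigma(d)\le2\sigma(p)+2\sigma(p')$.

A nonzero integer $n$ has $O(\log2|n|)$ prime factors. So \eqref{eq:Pars}, the bound on $\phi_0$, and \eqref{eq:Y} give
\[
\sum_p\sigma(p)\ll\log\cC+PY\ll\log\cC .
\]
The right side of \eqref{eq:amp} is therefore
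\[
\ll\cC Z^{O(1)}\big(P+P^2\cdot P^{5/3}|t|^{-1/6}\big).
\]
By Lemma \ref{lem:inner} and the choice $P=|t|^{1/16}$, we conclude that
\[
|S(Y)|^2\ll\cC Z^{O(1)}\big(P^{-1}+P^{5/3}|t|^{-1/6}\big)\ll\cC^{1+O(\eps)}|t|^{-1/16}.\qedhere
\]
\end{proof}

\end{document}
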